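# The Janet–Cartan Theorem in Higher Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real analytic symmetric differential form of degree $d\ge3$ on an $n$-manifold is a sum of $\binom{n+d-1}{d}$ $d$-th powers of differentials of analytic functions near any point where it is positive ($d$ even) or has nonzero Hessian determinant ($d$ odd). No smaller number will do. This gives the sharp local analytic answer to Gromov's Waring problem for such forms and extends the Janet–Cartan embedding theorem to every degree.

For smooth forms, $n-1$ further functions suffice. In odd degree, every smooth form on every $n$-manifold is globally a sum of $\binom{n+d-1}{d}+O(n^{d-1})$ such powers.

## 0. Introduction

### 0.0. Sums of powers of differentials

Let $X$ be an $n$-manifold and let $g$ be a *symmetric differential form of degree $d$* on $X$, i.e., a section of $S^d(T^*X)$. Waring's problem for $g$ is to find functions $f_1,\dots,f_q$ such that
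$$
g=(df_1)^d+\cdots+(df_q)^d, \tag{1}
$$
with $q$ as small as possible. Set
$$
s(n,k)=\binom{n+k-1}{k},\qquad s=s(n,d),\qquad m=s(n,d-1),
$$
so that $s-m=s(n-1,d)$. Since (1) consists of $s$ scalar equations, the best one can hope for in general is $q=s$.

The main result of this article is that $q=s$ is attained locally in the analytic category, under a condition only on the value of $g$ at the point in question (Theorem 1). Under the same condition, $q=s+n-1$ suffices in the smooth category (Theorem 2). For odd $d$, I also give a global bound that requires no condition on $g$ and is asymptotic to $s$ as $n\to\infty$ (Theorem 3).

### 0.1. The quadratic case

When $d=2$, equation (1) is the isometric embedding problem. Schläfli's conjecture that an analytic Riemannian metric embeds locally in dimension $s=\frac12n(n+1)$ was proved by Janet [Ja], Cartan [Ca] and Burstin [Bu]. The global smooth problem was solved, with larger $q$, by Nash [Na].

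For smooth metrics, $s+n$ functions suffice locally [Gre]. Whether $s$ suffice is delicate. Recent preprints give a counterexample for $n=2$ [OA] and a positive answer for $n=4$ [Lo].

### 0.2. Higher degree

For $d\ge3$, equation (1) was studied by Gromov [Gr1, §§2.4.9, 3.1.4], who discusses it as a differential analogue of Waring's problem in [Gr2, §2.1]. His theorem on cubic forms is an ingredient in Lê's embedding theorem for statistical manifolds [Lê].

Gromov's smooth solutions rest on the Nash implicit function theorem for *free* maps (§0.4.2). A free map has at least $s+m$ components, so that method cannot reach $q=s$, even locally. To my knowledge, the sharp number has not previously been obtained for $d\ge3$.

There are two obstacles to imitating Janet's proof.

The first is analytic. Janet uses the Gauss equation to obtain a second order system of Cauchy–Kovalevskaya type. For $d\ge3$ the corresponding system contains third derivatives in the tangential directions. I replace it by a system of order $d$, built from the Saint-Venant operator (see [Sh]).

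The second is algebraic. A noncharacteristic initial jet must be found over the given value of $g$, and forms of degree $d\ge3$ have no normal form. In §0.5 such a jet is constructed over $\mathbb C$ by a degeneration, and a real one is then obtained by Zariski density.

### 0.3. Admissible forms

From now on, $n\ge2$ and $d\ge3$. Let $S^k$ be the space of homogeneous polynomials of degree $k$ in $y=(y^1,\dots,y^n)$. In coordinates, a symmetric $d$-form is a function $g(x,y)$ with $g(x,\cdot)\in S^d$. Put
$$
D=\sum_a y^a\frac{\partial}{\partial x^a},\qquad \Phi(f)=\sum_{j=1}^q(Df_j)^d .
$$
Then (1) reads $\Phi(f)=g$. The symbol $O(k)$ denotes a function or formal series with no terms of degree less than $k$ at $x=0$.

A form $\gamma\in S^k$, $k\ge2$, is *nondegenerate* if $\det(\partial^2\gamma/\partial y^a\partial y^b)$ is not the zero polynomial. For even $d$, a form $\gamma\in S^d$ is *positive* if it lies in the interior of the convex cone generated by the $d$-th powers of real linear forms (see [Re]). For quadratic forms these are the usual notions.

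Call $\gamma\in S^d$ *admissible* if either $d$ is odd and $\gamma$ is nondegenerate, or $d$ is even and $\gamma$ is positive.

When $d$ is even, (1) forces the values of $g$ to lie in the cone, so only its boundary is being excluded. A positive form is nondegenerate: it equals $\varepsilon\sum(y^a)^d$ plus a sum of $d$-th powers, for some $\varepsilon>0$, so its Hessian at $(1,\dots,1)$ is positive definite.

### 0.4. Jets

**0.4.1. The linearization.** For $u=(u_1,\dots,u_q)$, set
$$
\alpha u=\sum_j u_j(Df_j)^{d-1},\qquad \beta u=\sum_j u_j(Df_j)^{d-2}D^2f_j .
$$
By the Leibniz rule,
$$
\Phi'(f)u=d\cdot D(\alpha u)-d(d-1)\,\beta u . \tag{2}
$$
At a point, the maps $\alpha:\mathbb R^q\to S^{d-1}$ and $\beta:\mathbb R^q\to S^d$ depend only on $\theta_j=Df_j\in S^1$ and $A_j=D^2f_j\in S^2$. I refer to $(\theta,A)$ as the *2-jet* of $f$, since the value of $f$ plays no role. The symmetric bilinear form associated to $A_j$ is written $A_j(x,y)$.

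**0.4.2. Free jets and characteristics.** A 2-jet is *free* if $(\alpha,\beta):\mathbb R^q\to S^{d-1}\oplus S^d$ is onto. A hyperplane $H\subset\mathbb R^n$ is *noncharacteristic* for the 2-jet if the vectors
$$
\bigl(\theta_j^{d-1},\ \theta_j^{d-2}A_j|_H\bigr),\qquad 1\le j\le q, \tag{3}
$$
span $S^{d-1}\oplus S^d(H)$, where $S^d(H)$ is the space of forms of degree $d$ on $H$. This direct sum has dimension $s$. The 2-jet is *elliptic* if every hyperplane is noncharacteristic. For characteristics in the quadratic case, see [BGY].

Two facts follow at once from the definitions. A free 2-jet is elliptic. If $H$ is noncharacteristic, then the restriction of the 2-jet to $H$ is free.

**0.4.3. Formal solutions.** The next lemma says that, unlike a metric, a form of degree at least three has no curvature obstruction at second order.

**Lemma 1.** *Suppose that the $\theta_j^{d-1}$ span $S^{d-1}$, and let $k\in\{1,2\}$. Then every polynomial of bidegree $(k,d)$ in $(x,y)$ has the form $\sum\theta_j^{d-1}Dp_j$, where the $p_j(x)$ are homogeneous of degree $k+1$. This holds over $\mathbb R$ and over $\mathbb C$.*

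*Proof.* The sum equals $D(\sum\theta_j^{d-1}p_j)$, and $\sum\theta_j^{d-1}p_j$ is an arbitrary polynomial of bidegree $(k+1,d-1)$. The operators $D$ and $\sum x^a\partial/\partial y^a$ define a representation of $\mathfrak{sl}_2$ on the homogeneous polynomials of total degree $k+d$. The weight is $\deg_y-\deg_x$, and $D$ is the raising operator. A raising operator maps onto every positive weight space, and $d-k>0$. $\square$

**Lemma 2.** *If $\Phi(f)-g=O(3)$ and the 2-jet of $f$ at $0$ is free, then there is a formal solution of (1) with the same 2-jet.*

*Proof.* Suppose that $h=g-\Phi(f)=O(k)$, with $k\ge3$. The matrix $(\alpha,\beta)$ has a right inverse over the formal power series. Hence there is a $u=O(k)$ with $\alpha u=0$ and $d(d-1)\beta u=-h$. By (2), $g-\Phi(f+u)=O(2k-2)$. Since $2k-2>k$, the iteration converges formally. It does not alter the 2-jet. $\square$

### 0.5. Noncharacteristic jets

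**0.5.1. Frames.** In this subsection, $W$ is a complex vector space of dimension $n\ge1$, and $k\ge2$. A *$k$-frame* of $W$ is a family of linear forms whose $(k-1)$-st powers are a basis of $S^{k-1}$.

Let $0\ne v\in W$. The derivative $\partial_v:S^{k-1}\to S^{k-2}$ is onto, and its kernel consists of the forms on $W/v$. Consequently, one obtains a $k$-frame of $W$ as the union of

- linear forms $\theta_i$, with $\theta_i(v)\neq0$, whose powers $\theta_i^{k-2}$ are a basis of $S^{k-2}$, and
- a $k$-frame of $W/v$ (empty if $n=1$).

Such a frame is said to be *adapted to $v$*.

The recursion in the following proof is the one used by Białynicki-Birula and Schinzel to bound Waring rank [BS] (see also [Je]). What is needed here in addition is that the summands form a frame.

**Lemma 3.** *Let $\gamma\in S^k$, and suppose that $\gamma$ and its Hessian determinant are both nonzero at $v$. Then $\gamma$ is the sum of the $k$-th powers of the members of a $k$-frame adapted to $v$.*

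*Proof.* Induct on $n+k$. The case $n=1$ is trivial. If $k=2$, take $\theta_1=\gamma(v,\cdot)/\sqrt{\gamma(v)}$ and diagonalize the nondegenerate quadratic form $\gamma-\theta_1^2$ on $W/v$.

Now let $n\ge2$ and $k\ge3$, and put $h=\partial_v\gamma/k$. By Euler's identity, $h$ satisfies the hypothesis at $v$. Thus
$$
h=\sum_i\theta_i^{k-1}+\sum_j\eta_j^{k-1}, \tag{4}
$$
where $\theta_i(v)\ne0$, the $\theta_i^{k-3}$ are a basis of $S^{k-3}$, and the $\eta_j$ are a $(k-1)$-frame of $W/v$.

As a function of $\theta_i\in W^*$ and $\eta_j\in(W/v)^*$, the right side of (4) is a submersion at this point. Indeed, variations of the $\eta_j$ produce the whole kernel of $\partial_v$ in $S^{k-1}$. Varying $\theta_i$ by $\varphi_i$ changes $\partial_v$ of the right side by
$$
(k-1)\sum_i\theta_i^{k-3}\bigl((k-2)\,\theta_i(v)\,\varphi_i+\varphi_i(v)\,\theta_i\bigr).
$$
The expression in parentheses is an invertible linear function of $\varphi_i$, so these variations produce all of $S^{k-2}$.

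The $\eta_j$ span $(W/v)^*$, and the sum of the $k$-th powers of a basis is nondegenerate. Hence a general linear combination of the $\eta_j^k$ is nondegenerate on $W/v$. Choose $c_j\ne0$ so that $\sum\eta_j^k/c_j$ is nondegenerate, and choose $\tau\in W^*$ with $\tau(v)=1$.

By the implicit function theorem, (4) deforms to
$$
h=\sum_i\theta_i(\varepsilon)^{k-1}+\sum_j\bigl(\eta_j(\varepsilon)+\varepsilon c_j\tau\bigr)^{k-1},\qquad \eta_j(\varepsilon)\in(W/v)^* .
$$
Write this as $h=\sum_a\ell_a^{k-1}$. For small $\varepsilon\ne0$, the $\ell_a^{k-2}$ are a basis of $S^{k-2}$ and no $\ell_a(v)$ vanishes. The form
$$
\gamma_\varepsilon=\gamma-\sum_a\ell_a^k/\ell_a(v)
$$
is annihilated by $\partial_v$, so it is a form on $W/v$. As $\varepsilon\to0$, one has $\varepsilon\gamma_\varepsilon\to-\sum\eta_j^k/c_j$. Thus $\gamma_\varepsilon$ is nondegenerate for small $\varepsilon\neq0$.

By induction, applied at a general vector of $W/v$, the form $\gamma_\varepsilon$ is the sum of the $k$-th powers of a $k$-frame of $W/v$. Adjoining the forms $\ell_a/\ell_a(v)^{1/k}$ gives the required frame. $\square$

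**0.5.2. Balanced jets.** Call a 2-jet *balanced* if $\sum_j\theta_j(y)^{d-1}A_j(x,y)=0$. This says that the first derivatives of $\Phi(f)$ vanish at the origin.

**Proposition 1.** *Let $\gamma\in S^d$ be admissible.*

(a) *For $q=s$ and any hyperplane $H$, there is a balanced real 2-jet with $\sum\theta_j^d=\gamma$ for which $H$ is noncharacteristic.*

(b) *For $q=s+n-1$, there is a balanced, elliptic, real 2-jet with $\sum\theta_j^d=\gamma$.*

*Proof.* Let $\Omega$ be the set of complex triples $(\theta,\lambda,B)\in(S^1)^q\times\mathbb C^q\times(S^2)^q$ such that the $\theta_j^d$ span $S^d$ and
$$
\sum_j\lambda_j\theta_j^d=\gamma,\qquad \sum_j\theta_j(y)^{d-1}B_j(x,y)=0 . \tag{5}
$$
If the $\theta_j^d$ span $S^d$, differentiation shows that the $\theta_j^{d-1}$ span $S^{d-1}$. Thus, by Lemma 1, the equations (5) are linear equations of full rank in $(\lambda,B)$. It follows that $\Omega$ is a bundle of affine spaces over a Zariski open subset of $(S^1)^q$. In particular, it is smooth, irreducible and defined over $\mathbb R$.

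Call a point of $\Omega$ *good* if no $\lambda_j$ vanishes and the vectors
$$
\bigl(\lambda_j\theta_j^{d-1},\ \theta_j^{d-2}B_j|_H\bigr) \tag{6}
$$
span $S^{d-1}\oplus S^d(H)$. In case (a) this is required for the given $H$, and in case (b) for every complex hyperplane. The good points form a Zariski open set; in case (b) this uses the completeness of projective space.

If $\mu_j^d=\lambda_j\neq0$, then $(\mu_j\theta_j,\ \mu_j^{1-d}B_j)$ is a balanced 2-jet over $\gamma$. Its vectors (3) are the vectors (6) divided by $\mu_j$. It therefore suffices to find a good real point, with all $\lambda_j>0$ when $d$ is even.

*There is a good complex point.* By Lemma 3, $\gamma=\sum_{i=1}^m\theta_i^d$ for some $d$-frame. The $\theta_i^d$ are linearly independent, because their derivatives in a general direction are. Choose general linear forms $\eta_1,\dots,\eta_{q-m}$. Then the $\theta_i^d$ and the $\eta_j^d$ together span $S^d$.

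Moreover, the $\eta_j^d|_H$ span $S^d(H)$ for every relevant $H$. In case (a) this is clear, since $q-m=\dim S^d(H)$. In case (b), consider pairs $(H,[P])$, where $P$ is a nonzero linear functional on $S^d(H)$. They form a variety of dimension
$$
(n-1)+s(n-1,d)-1=q-m-1 .
$$
For each pair, the conditions $P(\eta_j^d|_H)=0$ define a set of tuples $(\eta_j)$ of codimension $q-m$. A general tuple therefore satisfies them for no pair.

Since the $\theta_i^{d-1}$ span $S^{d-1}$, the implicit function theorem gives frames $\theta_i(\delta)\to\theta_i$ with
$$
\sum_i\theta_i(\delta)^d+\delta\sum_j\eta_j^d=\gamma .
$$
Attach to $\eta_j$ the data $\lambda=\delta$ and $B=\delta\eta_j^2$. Attach to $\theta_i(\delta)$ the weight $\lambda=1$ and, by Lemma 1, a quadratic form $B_i(\delta)$, tending to $0$ with $\delta$, so that (5) holds.

Divide the last $q-m$ vectors (6) by $\delta$ and let $\delta\to0$. The vectors tend to
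$$
(\theta_i^{d-1},\,0),\qquad (\eta_j^{d-1},\ \eta_j^d|_H),
$$
which span. The space of hyperplanes is compact, so the point is good for small $\delta\neq0$.

*There is a suitable good real point.* Since $\Omega$ is smooth and irreducible, every nonempty subset of its real locus that is open in the ordinary topology is Zariski dense. The real locus is nonempty, so this finishes the proof for odd $d$. For even $d$, it remains to find one real point of $\Omega$ with all $\lambda_j>0$.

The form $\gamma$ is interior to the cone generated by finitely many $d$-th powers, and this persists when the linear forms are perturbed. One can therefore assume that $\gamma$ is not in the span of any $s-1$ of these powers. By Carathéodory's theorem, $\gamma$ is a positive combination of linearly independent ones, and there must be exactly $s$ of them. If $q>s$, adjoin further linear forms with small positive weights and adjust the first $s$ weights. Finally, take $B=0$. $\square$

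**0.5.3. Approximate solutions.** Proposition 1 will be used in the following form.

**Corollary.** *Let $g$ be smooth near $0\in\mathbb R^n$, with $g(0)$ admissible. In each case of Proposition 1 there is a polynomial map $f^0$, with $f^0(0)=0$ and $\Phi(f^0)-g=O(3)$, whose 2-jet at $0$ has $H$ noncharacteristic in case* (a) *and is elliptic in case* (b).

*Proof.* Let $(\theta,A)$ be the jet given by Proposition 1 for $\gamma=g(0)$. By Lemma 1, choose $A'$ so that $d\sum\theta_j^{d-1}A_j'(x,y)$ is the linear term of $g$. The same then holds for $A'+TA$, for every real $T$.

Form the vectors (3) of $(\theta,A'+TA)$ and divide their second components by $T$. As $T\to\infty$, they tend to the vectors of $(\theta,A)$. Hence this 2-jet has the required property for large $T$. By Lemma 1 with $k=2$, cubic terms can be added to match the quadratic term of $g$. $\square$

## 1. Analytic Realization

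**Theorem 1.** *Let $g$ be a real analytic symmetric form of degree $d\ge3$ on an $n$-manifold, and suppose that $g(p)$ is admissible. Then, near $p$, there are $s=\binom{n+d-1}{d}$ real analytic functions with*
$$
g=(df_1)^d+\cdots+(df_s)^d .
$$
*Moreover, every admissible $\gamma\in S^d$ is the value at $0$ of an analytic form that is not a sum of fewer than $s$ such powers on any neighborhood of $0$, even with smooth $f_j$.*

*Proof.* The solution will be built one dimension at a time, by means of the following extension result.

**Proposition 2.** *Let $g$ be analytic near $0\in\mathbb R^r$, $r\ge1$, with coordinates $(x,t)\in\mathbb R^{r-1}\times\mathbb R$. Let $\hat f$ be a $q$-tuple of formal power series with $\Phi(\hat f)-g=O(2)$, and suppose that $H=\{t=0\}$ is noncharacteristic for its 2-jet.*

(a) *Every analytic solution $\bar f$ of $\Phi(\bar f)=g|_H$ with the same 2-jet as $\hat f|_H$ extends to an analytic solution $f$ of $\Phi(f)=g$ near $0$.*

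(b) *If $\Phi(\hat f)=g$, then for each $k$ there is a $K\ge2$ such that $f$ can be chosen to agree with $\hat f$ through order $k$ whenever $\bar f$ agrees with $\hat f|_H$ through order $K$.*

*Proof of Proposition 2.* First, reduce to the determined case. Choose $s(r,d)$ indices for which the vectors (3) are a basis. For every other index $j$, let $P_j$ be the Taylor polynomial of degree $K$ of $\hat f_j$, with $K=2$ in case (a). Set
$$
f_j=\bar f_j+P_j-P_j|_{t=0}
$$
and subtract $(df_j)^d$ from $g$. Subtracting $(d\hat f_j)^d$ instead gives a formal form $\hat g$ that agrees with the new $g$ through order $K-1$. Thus one may assume that $q=s(r,d)$, with the hypotheses on $\hat f$ holding for $\hat g$.

For the rest of the proof of this proposition, $D$ involves only the $r-1$ variables $x$, and $\tau$ is the fiber coordinate corresponding to $t$. For an arbitrary $f$, write
$$
\sum_j(Df_j+\tau\,\partial_tf_j)^d-g=\sum_{i=0}^d\tau^iE_i,\qquad
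E_i=\binom di\sum_j(Df_j)^{d-i}(\partial_tf_j)^i-g_i .
$$
Put $E_+=\sum_{i\ge1}\tau^iE_i$ and
$$
G=DE_1-\partial_tE_0=d(d-1)\sum_j\partial_tf_j\,(Df_j)^{d-2}D^2f_j-Dg_1+\partial_tg_0 .
$$
The pair $(E_+,G)$ consists of $s(r,d)$ analytic functions of $(x,t,\partial_tf,\partial_xf,\partial_x^2f)$. It vanishes at the jet of $\hat f$ at the origin. Its Jacobian with respect to $\partial_tf$ is
$$
M:\ u\longmapsto\bigl(d\cdot\tau\,\alpha u,\ \ d(d-1)\,\beta u|_H\bigr),
$$
which is invertible there because $H$ is noncharacteristic. Near this jet, the equations $E_+=G=0$ are therefore equivalent to an analytic system
$$
\partial_tf=\Psi(x,t,\partial_xf,\partial_x^2f). \tag{7}
$$

System (7) has a unique solution of the form $f=\sum_{i\ge0}t^if^{(i)}(x)$, formal in $t$, with $f^{(0)}=\bar f$. Each $f^{(i)}$ is an analytic germ. This series satisfies $E_+=0$ and $G=0$, and hence $\partial_tE_0=0$. Since $E_0$ vanishes on $H$, the series is a formal solution of $\Phi(f)=g$.

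Each Taylor coefficient of $f$ is determined by finitely many Taylor coefficients of $\bar f$ and $g$. In case (b), the same recursion produces $\hat f$ from $\hat f|_H$ and $\hat g$. Thus $f$ and $\hat f$ agree through order $k$ when $K$ is large.

It remains to prove convergence. This does not follow from (7), whose right side has order two. Consider instead
$$
V=\sum_{i=0}^d(-D)^i\,\partial_t^{\,d-i}E_i .
$$
A priori, $V$ has order $d+1$ in $f$. Terms of that order arise only when all $d$ derivatives fall on a single factor of $E_i$. For each component $f_j$, whose index I omit, they add up to
$$
\sum_{i=0}^{d-1}(-1)^i\left[\binom di(d-i)-\binom d{i+1}(i+1)\right](Df)^{d-i-1}(\partial_tf)^i\,D^{i+1}\partial_t^{\,d-i}f=0 .
$$
Hence $V$ has order at most $d$. Moreover,
$$
V=-\partial_t^{\,d-1}G+\sum_{i\ge2}(-D)^i\partial_t^{\,d-i}E_i ,
$$
and in the last sum $f$ is differentiated at most $d-1$ times in $t$. Consequently,
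$$
\bigl(\partial_t^{\,d-1}E_+,\ -V\bigr)=M\,\partial_t^{\,d}f+\Xi ,
$$
where $\Xi$ is analytic in $(x,t)$ and polynomial in the derivatives of $f$ of order at most $d$ other than $\partial_t^{\,d}f$.

The formal solution annihilates the left side. It therefore solves the Cauchy–Kovalevskaya system $\partial_t^{\,d}f=-M^{-1}\Xi$, with analytic Cauchy data given by $f^{(0)},\dots,f^{(d-1)}$. Such a problem has a unique formal solution, and that solution converges. This proves Proposition 2.

Return to Theorem 1, and take coordinates centered at $p$. Let $H=\mathbb R^{n-1}$ and let $f^0$ be given by case (a) of the Corollary. The 2-jet of $f^0|_H$ is free. By Lemma 2, there is a formal solution $\hat f$ on $H$ with this 2-jet.

The restrictions of $\hat f$ to the members of the flag
$$
\{0\}\subset\mathbb R^1\subset\cdots\subset\mathbb R^{n-1}=H
$$
are formal solutions with free 2-jets. In particular, each member of the flag is noncharacteristic in the next. By Proposition 2(b) and induction on $r$, the series $\hat f|_{\mathbb R^r}$ can be matched to any finite order by an analytic solution on $\mathbb R^r$.

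Thus there is an analytic solution $\bar f$ on $H$ with the same 2-jet as $f^0|_H$. Proposition 2(a), applied with $f^0$ in the role of $\hat f$, extends $\bar f$ to a neighborhood of $p$. This solution has $s$ components.

For the last assertion, note that the $k$-jet of $\Phi(f)$ is a polynomial function of the $(k+1)$-jet of $f$. For large $k$,
$$
(s-1)\binom{n+k+1}{n}<s\left(\binom{n+k}{n}-1\right).
$$
The left side bounds the dimension of the semialgebraic set of $k$-jets obtainable from at most $s-1$ functions. The right side is the dimension of the space of $k$-jets of forms with value $\gamma$ at $0$. A general polynomial form of degree $k$ in $x$ with this value therefore requires at least $s$ functions. $\square$

*Remark (Normed spaces).* For even $d$, Theorem 1 says that the Finsler metric $g^{1/d}$ embeds locally and isometrically in $\mathbb R^s$ with the $\ell^d$ norm. This applies to $g=\rho^{d/2}$ for any analytic Riemannian metric $\rho$. Indeed, as in Hilbert's solution of the classical Waring problem, $\rho^{d/2}$ is a positive multiple of the average of $\theta^d$ over the unit covectors. A nonzero linear functional that is nonnegative on all $d$-th powers is strictly positive on this average, so $\rho^{d/2}$ is a positive form.

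*Remark (Degenerate points).* If $d$ is odd and $g(p)$ is arbitrary, then $g-c\sum(dx^a)^d$ is admissible at $p$ for large $c$. Thus $s+n$ analytic functions always suffice in odd degree. I have not determined whether $s$ suffice at points where the Hessian determinant of $g(p)$ vanishes identically.

## 2. Smooth Realization

**Theorem 2.** *Let $g$ be a smooth symmetric form of degree $d\ge3$ on an $n$-manifold, and suppose that $g(p)$ is admissible. Then (1) has a smooth solution near $p$ with $q=s+n-1$.*

*Proof.* The idea is to perturb an elliptic jet. The loss of derivatives is avoided by adapting Günther's device [Gü] from the quadratic case.

Let $f^0$ be given by case (b) of the Corollary. Let $(\theta,A)$ be its 2-jet, and let $\alpha,\beta$ denote the corresponding constant linear maps. Put
$$
f^\varepsilon(x)=\varepsilon^{-1}f^0(\varepsilon x),\qquad g^\varepsilon(x,y)=g(\varepsilon x,y).
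$$
It suffices to solve $\Phi(f)=g^\varepsilon$ on the unit ball $B$ for one small $\varepsilon>0$.

Regard $B$ as a subset of the torus $\mathbb T=\mathbb R^n/8\mathbb Z^n$. Let $\chi$ be a smooth function equal to $1$ on $B$ and supported in $2B$. Let $\psi$ be a smooth function on $\mathbb T$ that has mean value $1$ and vanishes on $B$. Define
$$
\begin{aligned}
p_j&=(1-\chi)\,\theta_j+\chi\,Df_j^\varepsilon,\\
b_j&=(1-\chi)\,\theta_j^{d-2}A_j+\chi\,\varepsilon^{-1}(Df^\varepsilon_j)^{d-2}D^2f_j^\varepsilon,\\
e&=\chi\,\varepsilon^{-2}\bigl(g^\varepsilon-\Phi(f^\varepsilon)\bigr).
\end{aligned}
$$
These are smooth in $(x,\varepsilon)$, including at $\varepsilon=0$, where they equal $\theta_j$, $\theta_j^{d-2}A_j$ and $0$. By (2), one has on $B$
$$
\Phi(f^\varepsilon+\varepsilon u)-g^\varepsilon
=\varepsilon D\Bigl(d\sum_j p_j^{d-1}u_j\Bigr)
+\varepsilon^2\Bigl(R(u)-d(d-1)\sum_j b_ju_j-e\Bigr), \tag{8}
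$$
where
$$
R(u)=\sum_j\sum_{l=2}^d\binom dl\varepsilon^{l-2}p_j^{d-l}(Du_j)^l .
$$

The Laplacian $\Delta$ of $\mathbb T$ commutes with $D$. For any smooth coefficient $\kappa$, the expression
$$
\Delta\bigl(\kappa(Du_j)^l\bigr)-D\bigl(l\kappa(Du_j)^{l-1}\Delta u_j\bigr)
$$
contains no third derivatives of $u_j$. Hence $(1-\Delta)R(u)=Da_0(u)+c_0(u)$, where $a_0$ and $c_0$ are polynomials in the first and second derivatives of $u$, with no terms of degree less than two. Applying $(1-\Delta)^{-1}$ gives
$$
R(u)=Da(u)+c(u).
$$
Fix $\sigma>n/2+2$. The Sobolev space $H^{\sigma-2}(\mathbb T)$ is an algebra, so $a$ and $c$ are smooth maps from $H^\sigma$ to $H^\sigma$. They depend smoothly on $\varepsilon$ and vanish to second order at $u=0$.

Now consider the system
$$
\begin{aligned}
d\sum_j p_j^{d-1}u_j+\varepsilon a(u)-\varepsilon v&=0,\\
Dv-d(d-1)\sum_j b_ju_j+c(u)-e+\psi w&=0,
\end{aligned} \tag{9}
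$$
for $u\in H^\sigma(\mathbb T,\mathbb R^q)$, $v\in H^{\sigma+1}(\mathbb T,S^{d-1})$ and a constant $w\in S^d$. Any solution makes (8) vanish on $B$. The left side of (9) is a smooth map into $\mathcal Y=H^\sigma(\mathbb T,S^{d-1}\oplus S^d)$. At $\varepsilon=0$ it vanishes at the origin, and its derivative there is
$$
L_\psi(u,v,w)=\bigl(d\cdot\alpha u,\ \ Dv-d(d-1)\beta u+\psi w\bigr).
$$

Let $L_1$ be the same operator with $\psi$ replaced by $1$. It has a bounded right inverse $Q$ that commutes with translations. To construct $Q$, first use a constant right inverse of $\alpha$ to solve for the first component. It then remains to solve
$$
Dv-d(d-1)\beta u+w=F,\qquad \alpha u=0 .
$$
Let $w$ be the mean value of $F$. For a real covector $\xi\ne0$, the kernel of restriction from $S^d$ to the hyperplane $\xi=0$ is $\xi S^{d-1}$. Ellipticity therefore gives
$$
\xi\,S^{d-1}+\beta(\ker\alpha)=S^d .
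$$
By compactness of the unit sphere, each nonzero Fourier mode can be solved, linearly in $\hat F(\xi)$, with
$$
|\xi|\,|\hat v(\xi)|+|\hat u(\xi)|\le C|\hat F(\xi)| .
$$
Summing these modes and taking real parts defines $Q$.

The component $w$ of $QU$ depends only on the mean value of $U\in\mathcal Y$, and
$$
L_\psi QU=U+\bigl(0,(\psi-1)w\bigr).
$$
Since $\psi-1$ has mean zero, $L_\psi Q$ is the identity plus an operator of square zero. It is therefore invertible. Substituting $(u,v,w)=QU$ in (9), the implicit function theorem gives a unique small solution $U\in\mathcal Y$ for each small $\varepsilon$.

To see that $U$ is smooth, replace $p_j,b_j,e,\psi$ by their translates by $z\in\mathbb R^n$. The resulting equation depends smoothly on $(\varepsilon,z)$, so its small solution is a smooth $\mathcal Y$-valued function of $(\varepsilon,z)$ near $(0,0)$. By uniqueness, this solution is $U(\cdot+z)$. Hence all derivatives of $U$ lie in $H^\sigma$. Thus $U$ and $u$ are smooth, and $f^\varepsilon+\varepsilon u$ is the required solution. $\square$

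*Remark (The remaining gap).* The number of functions needed locally for smooth admissible forms lies between $s$ and $s+n-1$. The excess $n-1$ is independent of $d$, whereas free maps require an excess of at least $m=\binom{n+d-2}{d-1}$. I have not determined the exact smooth number. In the quadratic case it can differ from the analytic one [OA].

## 3. Global Realization in Odd Degree

**Theorem 3.** *Let $d\ge3$ be odd. Every smooth symmetric $d$-form on an $n$-manifold $X$ is a sum of*
$$
q=s(n+1,d)+2\,s(n+1,d-1)+3n
$$
*$d$-th powers of differentials of smooth functions on $X$. For fixed $d$, this is $s+O(n^{d-1})$.*

*Proof.* The passage from jets to solutions is an application of Gromov's h-principle on a cylinder, a device he uses for indefinite metrics in [Gr1, §3.3]. What has to be supplied is an economical field of free jets.

Let $Y=X\times\mathbb R$ and let $\tilde g$ be the pullback of $g$ to $Y$. Freeness is independent of coordinates, since a change of coordinates alters $\beta u$ by a linear function of $\alpha u$. I use the following result.

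**Theorem** (Gromov [Gr1, §§2.2.3, 2.3.2]). *There is an integer $k$ with the following property. Suppose there is a continuous field over $Y$ of free $(k+1)$-jets of maps to $\mathbb R^q$, each of which solves $\Phi(F)=\tilde g$ through order $k$ at its base point. Then this equation has a smooth solution near $X\times\{0\}$.*

The hypotheses of Gromov's general theorems are met as follows. By (2), $\Phi$ is infinitesimally invertible on free maps. Hence the sheaf of free solutions is microflexible and satisfies the local h-principle [Gr1, §2.3.2]. This sheaf is invariant under the diffeomorphisms that commute with the projection to $X$, and these sharply move $X\times\{0\}$ [Gr1, §2.2.3].

It suffices to construct the field along $X\times\{0\}$, since it can then be extended by translation. Fix a Riemannian metric, and use the exponential map to identify jets at a point with jets at the origin of its tangent space. Below, all surjective linear systems are solved by their solutions of least norm, so that the results depend continuously on the point.

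Choose sections $\zeta_i$, $1\le i\le s(n+1,d-1)+n$, and $\eta_j$, $1\le j\le s(n+1,d)+n$, of $T^*Y|_X$ such that, at every point, the $\zeta_i^{d-1}$ span $S^{d-1}(T^*Y)$ and the $\eta_j^d$ span $S^d(T^*Y)$. Generic sections have this property, by a count as in [Na]. Indeed, if $N+n$ powers fail to span a space of dimension $N$, they are all annihilated by one member of an $(N-1)$-dimensional family of functionals. This is a condition of codimension at least $n+1$.

The map
$$
(\varphi_i)\longmapsto\sum_i\bigl((\zeta_i+\varphi_i)^d-\zeta_i^d\bigr)
$$
is a submersion at $\varphi=0$. Restrict it to the orthogonal complement of the kernel of its derivative. For any sufficiently small positive function $\varepsilon$ on $X$, the inverse function theorem then gives continuous sections $\varphi_i$ at which it takes the value $\varepsilon^d(\tilde g-\sum\eta_j^d)$. Since $d$ is odd, the $d$-th powers of the $q$ covectors
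$$
(\zeta_i+\varphi_i)/\varepsilon,\qquad -\zeta_i/\varepsilon,\qquad \eta_j
$$
add up to $\tilde g$.

Assign to these covectors the second derivatives $0$, $\varepsilon^{d-1}A_i$ and $\eta_j^2$, respectively. By Lemma 1, the $A_i$ can be chosen, independently of $\varepsilon$, so that the equation holds through first order. Up to nonzero factors, the columns of $(\alpha,\beta)$ belonging to the last two groups are
$$
\bigl(\zeta_i^{d-1},\,-\varepsilon^d\zeta_i^{d-2}A_i\bigr),\qquad \bigl(\eta_j^{d-1},\,\eta_j^d\bigr).
$$
These span $S^{d-1}\oplus S^d$ when $\varepsilon$ is small, so the 2-jets are free.

Lemma 1 extends them to solutions through second order, and the iteration in Lemma 2 extends them through order $k$. Gromov's theorem now gives a solution $F$ near $X\times\{0\}$. Its restriction to $X\times\{0\}$ solves (1). $\square$

*Remark (Sharpness and even degree).* By Theorem 1, the leading term in Theorem 3 cannot be improved. The argument does not apply in even degree. There the equation $\Phi(F)=\tilde g$ forces $F$ to be constant along the $\mathbb R$ factor, so it has no free solutions.
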